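\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\pr}{pr}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Fpbar}{\overline{\mathbb F}_p}
\let\phi\varphi

\begin{document}

\title[A short proof of the Noether--Lefschetz theorem]{A short proof of the Noether--Lefschetz theorem in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a normal projective variety over an algebraically closed field other than $\Fpbar$, and let $Y$ be a very general hypersurface section of degree $d$. We show that $\Cl(X)\to\Cl(Y)$ is an isomorphism if $\dim X=3$ and $d\geq 4$, or if $\dim X\geq 4$ and $d\geq 2$. This gives a short proof of a theorem of Ji, and removes from it both the torsion and the exception $d=5$. The proof uses one relation in the Chow group of $Y\times Y$, together with a Kummer quartic.
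\end{abstract}

\maketitle

\section{Introduction}

When does a hypersurface section of a projective variety have the same divisor classes as the variety itself? The model answer is the theorem of Noether and Lefschetz \cite{Noe82,Lef21}: on a very general complex surface of degree at least $4$ in $\mathbb P^3$, every curve is cut out by another surface. Ji \cite{Ji24} extended this to the Weil divisor class group $\Cl$ of a normal variety in any characteristic. We give a short proof of her theorem, in the following sharper form.

\begin{thm}[Theorems~\ref{thm:inj} and~\ref{thm:surj}]\label{thm:main}
Let $X$ be a normal projective variety of dimension $n\geq 3$ over an algebraically closed field $k$. Let $\mathcal L$ be a very ample line bundle on $X$, and let $d\geq 2$. For $Y\in|\mathcal L^{\otimes d}|$, the restriction map
\[ r\colon\Cl(X)\longrightarrow\Cl(Y) \]
\begin{enumerate}
\item is injective for general $Y$;
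\item is bijective for very general $Y$ if $n=3$, $d\geq 4$ and $k\neq\Fpbar$;
\item is bijective for very general $Y$ if $n\geq 4$ and $k\neq\Fpbar$.
\end{enumerate}
\end{thm}

As in \cite{Ji24}, ``very general'' includes the assertion that such a $Y$ exists over $k$, even if $k$ is countable. In (2), cubic surfaces show that the bound on $d$ is sharp, and quartic surfaces show that $\Fpbar$ must be excluded \cite[\S1]{Ji24}.

In characteristic $0$, Ravindra and Srinivas proved Lefschetz theorems for $\Cl$ for ample basepoint-free linear systems, under an extra global generation hypothesis when $n=3$ \cite{RS06,RS09}. There are also proofs by degeneration to a reducible surface, due to Griffiths and Harris for $\mathbb P^3$ \cite{GH85} and to Brevik and Nollet for smooth complex threefolds \cite{BN20}.

In positive characteristic, the results before Ji's were those of Weil on injectivity for very general $Y$ \cite{Wei54}, of Grothendieck for smooth $X$ of dimension at least $4$ \cite{Gro05}, and of Deligne for complete intersection surfaces \cite{DK73}. We know of no proof in the generality of Theorem~\ref{thm:main} other than Ji's.

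\subsection{Comparison with previously known results}
Part (1) is \cite[Theorem 1.1(1)]{Ji24}. Ji proves (2) up to torsion and for $d\neq 5$. She proves (3) up to $p$-power torsion, and exactly when $k$ has characteristic $0$ or infinite transcendence degree. Our main purpose, however, is to simplify the proof.

\begin{enumerate}
\item For surjectivity, Ji uses the theorem of Graber and Starr on sections of abelian schemes \cite{GS13}, Voisin's proof of an independence conjecture of Koll\'ar, and two degenerations. The degenerations require a computation of local class groups and an inseparable partial resolution of $X$. We replace all of this by \S\S\ref{sec:quartic}--\ref{sec:generic}. We specialize only a rational equivalence, so the singularities of the degenerating family play no role.
\item For injectivity and for algebraically trivial classes, Ji uses the Chow trace, the Lang--N\'eron theorem, and N\'eron's specialization theorem with its thin sets. We replace these by Lemma~\ref{lem:roots}, which also removes the torsion.
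\item To reach countable fields we follow \cite[\S4.3]{Ji24}, where the idea is credited to Poonen, and quote the same theorem on N\'eron--Severi groups (Theorem~\ref{thm:NS}).
\end{enumerate}

\subsection{Outline}
Let $Y$ be the generic member of $|\mathcal L^{\otimes d}|$, and let $D_1,\dots,D_s$ be the Galois conjugates of a prime divisor on it. Away from the diagonal, the fiber square of the universal hypersurface is a projective bundle over $X\times X$. This gives a relation
\[ \sum e_i\,[D_i\times D_i]=Z|_{Y\times Y}+c\,[\Delta_Y],\qquad e_i>0, \]
where $Z$ is a cycle on $X\times X$. If $n\geq 4$, the last term is absent for dimension reasons. If $n=3$, we find that $c=0$ by specializing $Y$ to the preimage of a Kummer quartic. Now let $\lambda$ be a linear form on $\Cl(Y)$ that vanishes on $\Cl(X)$. Applying it to both factors gives $\sum e_i\lambda(D_i)^2=0$, so $\lambda=0$.

Several of the ingredients are borrowed. The use of the fiber square is due to Voisin \cite{Voi13}. Obstructing a decomposition of the diagonal goes back to Mumford, Bloch and Srinivas \cite{Mum69,Blo80,BS83}, and specializing such a decomposition is the method of \cite{Voi15,CP16}. We study divisors through the Jacobians of curve sections, as do N\'eron \cite{Ner52} and Ji. The step from roots of divisor classes to injectivity is the group theory behind N\'eron's specialization theorem.

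Section~\ref{sec:prelim} lists the results we quote and proves a Bertini lemma. Section~\ref{sec:inj} treats injectivity, and Section~\ref{sec:surj} treats surjectivity.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$, $\mathcal L$, $n$ and $d$ are as in Theorem~\ref{thm:main}. We embed $X$ in projective space by $\mathcal L$, put $V=H^0(X,\mathcal O_X(d))$, and write $|V|$ for the linear system. Varieties are integral. We write $p$ for the characteristic exponent of $k$, so $p=1$ in characteristic $0$. The condition $k\neq\Fpbar$ means that $k$ is not algebraic over a finite field.

\subsection{Class groups of normal varieties}
Restriction of a cycle class to an effective Cartier divisor means the Gysin map. These maps commute with each other, with proper pushforward, with flat pullback and with first Chern classes \cite[Chapter 2]{Ful98}. If $Y\in|V|$ is normal, then $Y^\reg\subset X^\reg$, and $r$ is the restriction of line bundles from $X^\reg$ to $Y^\reg$.

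Let $\Cl^0\subset\Cl$ denote the subgroup of algebraically trivial classes. The following are the classical theorems on the base and on the Picard variety.

\begin{thm}[{\cite{Ner52}, \cite[Chapter VI]{Lan59}; see also \cite[\S14]{Kol20}}]\label{thm:base}
Let $W$ be a normal projective variety over $k$. Then $\Cl(W)/\Cl^0(W)$ is finitely generated, and pullback along the Albanese map $W^\reg\to\Alb(W)$ is an isomorphism $\Pic^0(\Alb W)\to\Cl^0(W)$.
\end{thm}

Thus $\Cl^0(W)$ is the largest divisible subgroup of $\Cl(W)$, and multiplication by a prime on $\Cl(W)$ has finite kernel and cokernel. Moreover $r\colon\Cl^0(X)\to\Cl^0(Y)$ is a homomorphism of abelian varieties, dual to $\Alb(Y)\to\Alb(X)$.

\subsection{Very general}
A property holds for \emph{very general} $Y$ if it holds on a nonempty set of $k$-points of $|V|$ whose complement is a countable union of proper closed subsets. We find such points with the following theorem. Its second assertion is automatic when $k$ is uncountable.

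\begin{thm}\label{thm:NS}
Let $k\neq\Fpbar$, and let $\mathcal Y'\to B$ be a smooth projective family of varieties over a smooth $k$-variety with generic point $\eta$. The cokernel of the specialization map $\NS(Y'_{\bar\eta})\to\NS(Y'_b)$ is killed by a power of $p$ for all $b\in B(k)$ outside a countable union of proper closed subsets. This union can be chosen not to contain all of $B(k)$.
\end{thm}

The union is the locus where the Picard number jumps \cite[Proposition 3.6, Corollary 3.9]{MP12}. That it is not all of $B(k)$ is due to Andr\'e in characteristic $0$ \cite[Th\'eor\`eme 5.2]{And96}, and otherwise to Ambrosi \cite[\S1.7]{Amb23} and Christensen \cite[Theorem 1.0.1]{Chr18}.

\subsection{Bertini theorems}
Let $W$ be a normal projective variety of dimension at least $2$. We use three standard facts \cite[\S3.4]{FOV99}, \cite[II.8.18, III.7.9]{Har77}.
\begin{itemize}
\item Every effective ample divisor on $W$ is connected.
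\item A general member of a very ample linear system is a normal variety, and is smooth where $W$ is.
\item If a linear system has base locus of codimension at least $2$ and image of dimension at least $2$, then its general member is irreducible.
\end{itemize}
The next lemma is the surface case of one in \cite[\S2.4]{Ji24}, and we prove it in the same way.

\begin{lem}\label{lem:pencil}
Let $S\subset X$ be a normal projective surface that is not a plane. Then every member of a general pencil in $|V|$ cuts out an irreducible curve on $S$.
\end{lem}

\begin{proof}
Call $f\in V$ \emph{bad} if its zero set on $S$ is not an irreducible curve. This is a constructible condition. For $x\in S$, let $V_x$ be the space of $f\in V$ such that $f|_S$ vanishes at $x$, to order at least $2$ if $x\in S^\reg$. By connectedness, every bad $f$ lies in some $V_x$. The pairs $(x,f)$ with $f\in V_x$ form a finite union of varieties of dimension $\dim V-1$.

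Since $V_x$ contains the $d$-th power of every linear form vanishing at $x$, it has no other base point on $S$. Since $S$ is not a plane, there is a linear form $h$ with $h|_S\neq 0$ that vanishes at $x$, and on the tangent plane if $x\in S^\reg$. Then $V_x$ contains $h$ times every form of degree $d-1$, so it maps $S$ to a surface. Hence a general element of $V_x$ is not bad. The bad $f$ therefore form a cone of codimension at least $2$ in $V$, and a general $2$-dimensional subspace meets its closure only at $0$.
\end{proof}

\section{Injectivity}\label{sec:inj}

In this section $k$ is any algebraically closed field. We prove injectivity together with two facts needed for surjectivity.

\begin{thm}\label{thm:inj}
Fix an integer $M\geq 1$. For general $Y\in|V|$,
\begin{enumerate}
\item $r$ is injective;
\item $r(\Cl^0(X))=\Cl^0(Y)$;
\item multiplication by $M$ is injective on $\coker r$.
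\end{enumerate}
\end{thm}

\subsection{Sections of the relative Picard scheme}
Let $W$ be either $X$ or a normal member of $|V|$, and put $m=\dim W$. Let $T_W\subset V^{m-1}$ be the dense open set of tuples that cut out a smooth curve on $W$. These curves are connected and lie in $W^\reg$. Let $P_W\to T_W$ be their relative Picard scheme. It is separated, and its part of each degree is a torsor under an abelian scheme \cite[\S\S9.3--9.4]{BLR90}. Restriction to the curves gives a homomorphism to the group of sections,
\[ \sigma\colon\Cl(W)\longrightarrow P_W(T_W). \]
If $Y$ has equation $f$, then $T_Y$ is the fiber over $f$ of the first projection $T_X\to V$. We have $P_Y=P_X|_{T_Y}$ and $\sigma(D|_Y)=\sigma(D)|_{T_Y}$.

Close relatives of the following lemma appear in \cite{Woo17} and \cite[\S3.1]{Ji24}.

\begin{lem}\label{lem:sections}
The map $\sigma$ is injective and has torsion-free cokernel.
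\end{lem}

\begin{proof}
Choose general $f_2,\dots,f_{m-1}\in V$ in turn. They cut out a normal surface $S\subset W$, which is not a plane because its degree is divisible by $d$. Then choose a general pair $f_0,f_1\in V$. The $m$ divisors $f_i=0$ meet transversally in finitely many smooth points of $W$. Blowing up these points gives a morphism
\[ \phi=(f_0:\dots:f_{m-1})\colon W'\longrightarrow\mathbb P^{m-1}. \]
All its fibers are curves, and the exceptional divisors $E_1,\dots,E_b$ are sections. By Lemma~\ref{lem:pencil}, the fibers over the line $\Lambda=\{(*:*:0:\dots:0)\}$ are irreducible.

We claim that $\phi^*\gamma$ is a prime divisor for each prime divisor $\gamma\subset\mathbb P^{m-1}$. Every component of $\phi^*\gamma$ maps onto $\gamma$ with one-dimensional fibers. So it contains the whole fiber over a point of $\gamma\cap\Lambda$, and hence meets $E_1$. But $W'$ is smooth along $E_1$, and $(\phi^*\gamma)|_{E_1}\cong\gamma$ is prime. This proves the claim.

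Let $C$ be the generic fiber of $\phi$. By the claim and the formula $\phi^*\mathcal O(1)=\mathcal O_W(d)-\sum E_i$,
\begin{equation}\label{eq:pic}
\Pic(C)=\Cl(W')/\langle\phi^*\mathcal O(1)\rangle=\Cl(W)\oplus\bigoplus_{i\geq 2}\mathbb Z E_i.
\end{equation}
The curve $C$ corresponds to the point $\xi=(f_1-t_1f_0,\dots,f_{m-1}-t_{m-1}f_0)$ of $T_W$, with values in $k(t_1,\dots,t_{m-1})$. Since $C$ has a rational point, $\Pic(C)$ is the group of rational points of the fiber of $P_W$ at $\xi$. In particular \eqref{eq:pic} shows that $\sigma$ is injective.

Suppose that $\ell\tau=\sigma(D)$ for a section $\tau$ and a prime $\ell$. By \eqref{eq:pic}, there is $D'\in\Cl(W)$ with $\ell D'=D$ such that $\tau$ and $\sigma(D')$ agree at $\xi$. They then agree at its specialization $(f_1,\dots,f_{m-1})$. These points are dense in $T_W$ as our choices vary, and there are only finitely many possible $D'$. So $\tau=\sigma(D')$ for one of them.
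\end{proof}

\subsection{Roots of divisor classes}

\begin{lem}\label{lem:roots}
Let $\ell$ be a prime, possibly equal to $p$. For general $Y\in|V|$ and every $D\in\Cl(X)$, restriction is a bijection
\[ \{D'\in\Cl(X)\mid \ell D'=D\}\longrightarrow\{D''\in\Cl(Y)\mid \ell D''=D|_Y\}. \]
\end{lem}

\begin{proof}
The assertion depends only on the class of $D$ in the finite group $\Cl(X)/\ell\Cl(X)$, so we may fix $D$. Write $T=T_X$, and let $R\subset P_X$ be the preimage of $\sigma(D)$ under multiplication by $\ell$. It is finite and flat over $T$, and may be empty. By Lemma~\ref{lem:sections}, the two sets in the statement are the sets of sections of $R$ over $T$ and over $T_Y$. The finitely many sections over $T$ stay distinct over a general $T_Y$.

Each section over $T_Y$ lies in a reduced irreducible component $R_0$ of $R$. So it suffices to prove the following: if $R_0$ has a section over $T_Y$ for a dense set of $Y$, then $R_0\to T$ is birational, and hence an isomorphism.

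Write $F=k(T)=k(f_1,\dots,f_{n-1})$, where the $f_i$ are now independent generic points of $V$. Consider the fields
\[ F_i=F\otimes_{k(f_i)}\overline{k(f_i)},\qquad i=1,2. \]
Spread out the reduced irreducible components of the geometric generic fiber of $R_0\to V$. Their degrees over the fibers of $T\to V$ are generically constant, so by hypothesis one of them has degree $1$. This means that $k(R_0)$ embeds in $F_1$ over $F$.

The group $\mathrm{GL}_{n-1}$ acts on $T$ without changing the curves, so it acts on $R$. Being connected, it preserves $R_0$. Exchanging $f_1$ and $f_2$, we see that $k(R_0)$ also embeds in $F_2$ over $F$. Therefore
\[ k(R_0)\otimes_F k(R_0)\subset F_1\otimes_F F_2. \]
The right side is a localization of the domain $\overline{k(f_1)}\otimes_k\overline{k(f_2)}\otimes_k k(f_3,\dots,f_{n-1})$. So the left side is a domain, finite over $F$, and hence a field. Its multiplication map to $k(R_0)$ is then injective, which forces $k(R_0)=F$.
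\end{proof}

\subsection{Injectivity for $\Cl$}

\begin{proof}[Proof of Theorem~\ref{thm:inj}]
Fix a prime $\ell\neq p$, and take $Y$ such that Lemma~\ref{lem:roots} holds for every prime dividing $\ell pM$. For each such prime $q$, the lemma says that $\ker r$ is uniquely $q$-divisible and that $\coker r$ has no $q$-torsion. This gives (3).

The group $\ker r\cap\Cl^0(X)$ is a closed subgroup of an abelian variety and has no $\ell$-torsion, so it is finite. Thus $\ker r$ is finitely generated and $\ell$-divisible, hence finite. Suppose that $D\in\ker r$ has prime order $q$. Then $q\neq p$, so $\sigma(D)$ is a section of the finite \'etale $T_X$-scheme $P_X[q]$. It vanishes on $T_Y\neq\emptyset$, and therefore everywhere. This contradicts Lemma~\ref{lem:sections} and proves (1).

Finally, the abelian variety $\Cl^0(Y)/r(\Cl^0(X))$ maps to $\coker r$ with finitely generated kernel. So it has only finitely many points of $\ell$-power order, and is zero. This proves (2).
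\end{proof}

\section{Surjectivity}\label{sec:surj}

\begin{thm}\label{thm:surj}
Assume that $k\neq\Fpbar$, and that $n\geq 4$ or $d\geq 4$. Then $r$ is bijective for very general $Y\in|V|$.
\end{thm}

These assumptions are in force for the whole section. We begin with a quartic surface, which is needed only for $n=3$. We then treat the generic member of $|V|$, and finally descend to $k$.

\subsection{A quartic surface}\label{sec:quartic}
The next lemma is an instance of the Mumford--Bloch theorem on zero-cycles \cite{Mum69,Blo80}, chosen so that it can be checked by hand.

\begin{lem}\label{lem:kummer}
There is an integral quartic surface $K\subset\mathbb A^3_k$ with the following property. For every field $\kappa\supset k$ and every nonempty open $U\subset K_\kappa$, the class of the diagonal has infinite order in $\CH_2(U\times U)$.
\end{lem}

\begin{proof}
If $p\neq 2$, take $a_1,a_2\neq\pm2$ in $k$ and define elliptic curves $E_1,E_2$ and a surface $K$ by
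\begin{align*}
E_i&\colon\ y_i^2=x_i+a_i+x_i^{-1},\\
K&\colon\ x_1x_2z^2=(x_1^2+a_1x_1+1)(x_2^2+a_2x_2+1).
\end{align*}
If $p=2$, take $a_1,a_2\neq 0$ and use instead
\begin{align*}
E_i&\colon\ y_i^2+y_i=x_i+a_ix_i^{-1},\\
K&\colon\ x_1x_2(z^2+z+x_1+x_2)=a_1x_2+a_2x_1.
\end{align*}
Put $A=E_1\times E_2$. Setting $z=y_1y_2$, respectively $z=y_1+y_2$, identifies $K$ birationally with $A/\{\pm1\}$.

The $j$-invariant of $E_i$ is $256(a_i^2-3)^3/(a_i^2-4)$, respectively $a_i^{-2}$. In characteristic $0$, choose $a_1=0$ and $a_2=1$, so that $j(E_1)=1728$ and $j(E_2)$ is not an algebraic integer. In positive characteristic, choose $a_1$ algebraic and $a_2$ transcendental over $\mathbb F_p$. In both cases $\End E_1\neq\mathbb Z=\End E_2$, so $\Hom(E_1,E_2)=0$ over every extension of $k$.

We may assume that $\kappa$ is algebraically closed, and that $U=A^\circ/\{\pm1\}$ for an open set $A^\circ\subset A$ on which the action is free. Then $\Delta_U$ pulls back to $\Delta+\Delta^-$, the sum of the graphs of $1$ and $-1$. Suppose that $\Delta_U$ is torsion. Then a nonzero multiple of $\Delta+\Delta^-$ is rationally equivalent on $A\times A$ to a combination of surfaces, each lying in $C\times A$ or $A\times C$ for some curve $C\subset A$.

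Let $\Theta_i$ be the pullback to $A\times A$ of the divisor $\Delta_{E_i}-\{0\}\times E_i-E_i\times\{0\}$ on $E_i\times E_i$. That divisor has degree $-2$ on the graph of $1$, degree $2$ on the graph of $-1$, and degree $0$ on the fibers of both projections. Hence
\[ \Theta_1\cdot\Theta_2\cdot(\Delta+\Delta^-)=(-2)^2+2^2=8. \]
To get a contradiction, it suffices by symmetry to show that $\Theta_1\cdot\Theta_2\cdot G=0$ for every divisor $G$ on $\tilde C\times E_1\times E_2$, where $\tilde C$ is the normalization of $C$. By the theorem of the cube \cite[\S6]{Mum70} and the vanishing of $\Hom(E_1,E_2)$, the class of $G$ is a sum of pullbacks from $\tilde C\times E_1$ and $\tilde C\times E_2$. If $G$ comes from $\tilde C\times E_1$, then $\Theta_1\cdot G$ is a combination of curves $\{\mathrm{point}\}\times E_2$, on which $\Theta_2$ has degree $0$. The other case is the same.
\end{proof}

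\subsection{Surjectivity for the generic member}\label{sec:generic}
Let $F$ now be the function field of $|V|$, and let $\Omega$ be its algebraic closure. In this subsection $Y\subset X_F$ is the generic member of $|V|$. By Bertini's theorem, $Y_\Omega$ is a normal variety.

\begin{lem}\label{lem:relation}
Let $D_1,\dots,D_s$ be the conjugates over $F$ of a prime divisor $D\subset Y_\Omega$. There are positive integers $e_i$ and a class $Z\in\CH_{2n-2}(X\times X)$ such that
\[ \sum e_i\,[D_i\times D_i]=Z|_{Y_\Omega\times Y_\Omega}\quad\text{in }\CH_{2n-4}(Y_\Omega\times Y_\Omega). \]
\end{lem}

\begin{proof}
Let $G\subset Y\times_F Y$ be the image of $D\times D$. Over $\Omega$, its cycle has the form $\sum e_i[D_i\times D_i]$ with $e_i>0$. Consider
\[ I=\{(x,x',[f])\in X\times X\times|V| \;:\; x\neq x',\ f(x)=f(x')=0\}. \]
Since $V$ separates points, $I$ is a projective bundle over $(X\times X)\setminus\Delta_X$, and its $\mathcal O(1)$ is pulled back from $|V|$. The generic fiber of $I\to|V|$ is $(Y\times Y)\setminus\Delta_Y$, on which this $\mathcal O(1)$ is trivial. By the projective bundle formula and the localization sequence \cite[Theorem 3.3, Proposition 1.8]{Ful98}, every class on the generic fiber is therefore restricted from $X\times X$. So there is a class $Z$ such that $[G]-Z|_{Y\times Y}$ comes from $\CH_{2n-4}(\Delta_Y)$.

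If $n\geq 4$, then $2n-4>n-1=\dim\Delta_Y$, and we are done. If $n=3$, we get
\begin{equation}\label{eq:c}
[G]=Z|_{Y\times Y}+c\,[\Delta_Y]
\end{equation}
for an integer $c$, and it remains to show that $c=0$.

Choose a finite linear projection $\pi\colon X\to\mathbb P^3$. Add $d-4$ times the plane at infinity to the closure of the quartic $K$ of Lemma~\ref{lem:kummer}, and let $Y_0\in|V|$ be the pullback of this divisor under $\pi$. The order of vanishing at the point $[Y_0]$ is a discrete valuation of $F$. Let $\kappa$ be its residue field. Over the valuation ring, $Y$ extends to a flat family with special fiber $Y_{0,\kappa}$.

Specialization of cycle classes commutes with Gysin maps \cite[\S20.3]{Ful98}, so \eqref{eq:c} specializes to
\[ G_0=Z|_{Y_0\times Y_0}+c\,[\Delta_{Y_0}] \]
over $\kappa$. Since $G$ lies in the square of a curve on $Y$, the cycle $G_0$ lies in $C\times C$ for a curve $C\subset Y_{0,\kappa}$, possibly reducible. Push the relation forward by $\pi\times\pi$, and restrict it to $U\times U$, where $U=K_\kappa\setminus\pi(C)$. The left side vanishes. The term involving $Z$ becomes a restriction of $(\pi\times\pi)_*Z$, and so it vanishes too, because $\CH_4(\mathbb A^3\times\mathbb A^3)=0$. What remains is $c\deg(\pi)\,[\Delta_U]=0$. Lemma~\ref{lem:kummer} gives $c=0$.
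\end{proof}

\begin{prop}\label{prop:generic}
The subgroup $r(\Cl(X_\Omega))+\Cl^0(Y_\Omega)$ has finite index in $\Cl(Y_\Omega)$.
\end{prop}

\begin{proof}
We work over $\Omega$ and omit it from the notation. Let $\lambda\colon\Cl(Y)\to\mathbb Z$ be a homomorphism that vanishes on $r(\Cl(X))$. By Theorem~\ref{thm:base}, it suffices to show that $\lambda=0$. We may replace $\lambda$ by positive multiples.

We first express $\lambda$ as an intersection number. Applying Theorem~\ref{thm:inj}(1) and (2) $n-3$ times, we find a normal complete intersection surface $S\subset Y$ such that $\Cl(Y)/\Cl^0(Y)$ injects into $\Cl(S)/\Cl^0(S)$. (For $n=3$, take $S=Y$.) After passing to a multiple, $\lambda$ extends to $\Cl(S)$. Choose a resolution $\nu\colon\tilde S\to S$ that is an isomorphism over $S^\reg$ and has smooth exceptional curves \cite{Lip78}. The intersection form on $\NS(\tilde S)\otimes\mathbb Q$ is nondegenerate \cite{Mat57}. So, after passing to another multiple, there is a line bundle $\mathcal N$ on $\tilde S$ with
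\[ \mathcal N\cdot\Gamma=\lambda(\nu_*\Gamma)\quad\text{for all }\Gamma\in\Pic(\tilde S). \]
In particular $\mathcal N$ has degree $0$ on every exceptional curve. For a class $\beta$ on $\tilde S\times X$ or $\tilde S\times Y$, write $\mathcal N_*\beta=\pr_{2*}(c_1(\pr_1^*\mathcal N)\cap\beta)$.

Let $D\subset Y$ be a prime divisor, and take $D_i$, $e_i$ and $Z$ from Lemma~\ref{lem:relation}. Choose $\tilde Z\in\CH_n(\tilde S\times X)$ that agrees with $Z|_{S\times X}$ on $S^\reg\times X$. Choose also $\tilde D_i\in\Pic(\tilde S)$ with $\nu_*\tilde D_i=D_i|_S$. By Lemma~\ref{lem:relation} and the localization sequence,
\[ \tilde Z|_{\tilde S\times Y}=\sum_i e_i\,\tilde D_i\times D_i+\sum_C\beta_C, \]
where $C$ runs over the exceptional curves and $\beta_C\in\CH_{n-1}(C\times Y)$. Applying $\mathcal N_*$ gives the following equality in $\Cl(Y)$:
\begin{equation}\label{eq:div}
(\mathcal N_*\tilde Z)|_Y=\sum_i e_i\,\lambda(D_i)\,D_i+\sum_C\mathcal N_*\beta_C .
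\end{equation}
The left side is restricted from $\CH_{n-1}(X)=\Cl(X)$, so $\lambda$ vanishes on it. The class $\mathcal N_*\beta_C$ depends additively on $\mathcal N|_C$, which lies in the divisible group $\Pic^0(C)$. So $\lambda$ vanishes on this class as well. Applying $\lambda$ to \eqref{eq:div} thus gives
\[ 0=\sum_i e_i\,\lambda(D_i)^2 . \]
Hence $\lambda(D)=0$.
\end{proof}

\subsection{Surjectivity over fields other than $\Fpbar$}\label{sec:fields}

\begin{proof}[Proof of Theorem~\ref{thm:surj}]
Let $Y_\Omega$ be as in \S\ref{sec:generic}. By de Jong's theorem \cite[Theorem 4.1]{dJ96}, there are a smooth projective variety $Y'$ and a generically finite surjection $\alpha\colon Y'\to Y_\Omega$, say of degree $e$. Choose divisors $G_1,\dots,G_s$ that generate $\NS(Y')$. By Proposition~\ref{prop:generic}, there are an integer $m\geq 1$ and divisors $H_j$ on $X_\Omega$ such that $m\,\alpha_*G_j$ is algebraically equivalent to $H_j|_{Y_\Omega}$ for each $j$.

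These data, including the algebraic equivalences, are defined over a finite extension of $F$. Spread them out over a smooth variety $B$ with a dominant quasi-finite morphism to $|V|$. After shrinking $B$, the following hold for every $b\in B(k)$:
\begin{itemize}
\item $Y'_b$ is a smooth projective variety, and $\alpha_b\colon Y'_b\to Y_b$ has degree $e$;
\item $m\,\alpha_{b*}G_{j,b}\in r(\Cl(X))+\Cl^0(Y_b)$ for each $j$;
\item $Y_b$ is normal and satisfies Theorem~\ref{thm:inj} with $M=emp$.
\end{itemize}

Take $b$ outside the countable union in Theorem~\ref{thm:NS}, and let $D\in\Cl(Y_b)$. The map $\alpha_b$ is finite and flat away from a subset of $Y_b$ of codimension at least $2$, so $eD=\alpha_{b*}D'$ for some $D'\in\Pic(Y'_b)$. For some $a\geq 0$, the class $p^aD'$ is algebraically equivalent to a combination of the $G_{j,b}$. Therefore
\[ emp^aD\in r(\Cl(X))+\Cl^0(Y_b). \]
By Theorem~\ref{thm:inj}(2), $emp^aD$ lies in the image of $r$, and by Theorem~\ref{thm:inj}(3), so does $D$. With Theorem~\ref{thm:inj}(1), this shows that $r$ is bijective for $Y_b$.

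Such points $b$ exist by Theorem~\ref{thm:NS}. Their images are even Zariski dense in $|V|$, since $B$ may be shrunk at will. If $k$ is countable, the remaining members of $|V|$ form a countable set of points. If $k$ is uncountable, they lie in a countable union of proper closed subsets, because $B\to|V|$ is dominant and quasi-finite. In both cases $r$ is bijective for very general $Y$.
\end{proof}

\end{document}
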